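\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,xspace,fullpage}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\yes}{\textsf{Yes}\xspace}
\newcommand{\ulp}{\textsf{UnknownLP}\xspace}

\title{A Simpler Proof for Linear Programming with a Furthest Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why should the mere index of a most violated constraint be enough to solve a linear program? Bei, Chen and Zhang showed that it is enough, in polynomial time, for non-degenerate inputs. Their proof searches the space of all linear programs and compares Voronoi diagrams in high dimension.

We give a simpler proof, which looks at only one plane at a time. Binary search and similar triangles recover the normals of the constraints up to a common scaling and translation. The translation is the center of a sphere, and least squares finds it. The ordinary ellipsoid method then applies. The proof needs a weaker non-degeneracy assumption than the original, and we show that such an assumption cannot be dropped altogether.
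\end{abstract}

\section{Introduction}

The ellipsoid method can solve a linear program (LP) $Ax>b$ without seeing all of it. It only asks, at each infeasible point that it visits, for the normal vector of a violated constraint. Bei, Chen and Zhang~\cite{BCZ} studied a weaker kind of feedback, motivated by problems such as power control, in which one learns \emph{which} constraint fails but not what it says. Their main theorem states that a non-degenerate LP can still be solved in polynomial time, provided that the reported constraint is the one furthest from the proposed point.

Their algorithm runs the ellipsoid method on the hidden pair $(A,b)$, and most of the proof goes into refuting a wrong guess $(A',b')$ that happens to be infeasible. We take a more direct route, suggested by the following question.
\begin{quote}
\emph{Can the index of a furthest constraint be converted efficiently into its normal vector?}
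\end{quote}

\subsection{Our Model and Results}

The model is that of~\cite{BCZ}. A rational system $Ax>b$ with $n$ variables and nonzero rows $a_1,\dots,a_m$ is hidden. We know $m$, $n$ and a bound $L$ on its binary size. On a query $x$, the \emph{furthest oracle} answers \yes if $Ax>b$. Otherwise it returns an index $i$ maximizing $(b_i-\ip{a_i}{x})/\|a_i\|$, with ties broken adversarially. The problem \ulp is to find a feasible point or to report that there is none.

\begin{Thm}\label{thm:main}
Suppose that the unit normals $a_i/\|a_i\|$ are distinct and, if $n\ge3$, that no four of them lie on a circle. Then \ulp with the furthest oracle can be solved deterministically in time polynomial in $m$, $n$ and $L$.
\end{Thm}

\paragraph{Non-degeneracy.}
Theorem~1 of~\cite{BCZ} assumes that no point of the unit sphere is equidistant from more than $n$ of the $m$ unit normals. For $m>n$ this says that no hyperplane contains $n+1$ of them, that is, any $n+1$ are affinely independent. This implies our hypothesis. For $m\le n$ the natural reading is that the normals are affinely independent, which also implies our hypothesis. Taken literally, the condition of~\cite{BCZ} is empty when $m\le n$, but under that reading the statement is false.

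\begin{Thm}\label{thm:lower}
No deterministic algorithm solves all instances of \ulp with polynomially many queries to the furthest oracle, even under the promise $m\le n$.
\end{Thm}

Theorem~\ref{thm:lower} serves only to settle this point and is not used in the proof of Theorem~\ref{thm:main}. We do not treat the separate results of~\cite{BCZ} on the worst-case oracle.

\paragraph{The proof.}
The answers of the oracle divide any plane into convex cells, which we find by binary search. The wall between two cells reveals the direction of the difference of their normals. On a generic plane the cells meet in threes, and a triangle is determined by one side and the directions of the other two. Passing from triangle to triangle, we obtain a scaled and translated copy of the normals that we meet. This copy lies on a sphere, and subtracting the center undoes the translation.

The proof in~\cite{BCZ} uses the Gr\"otschel--Lov\'asz--Schrijver machinery for polyhedra of volume zero, in dimension $m(n+1)$. It also needs a consistency test for weighted spherical and generalized furthest Voronoi diagrams, a reduction from $Ax>b$ to a homogeneous system, and the theorems of Hartvigsen~\cite{Har} and of Ash and Bolker~\cite{AB} on recovering sites from a diagram. We need none of these. Our one substantial tool is the basic ellipsoid method in $\R^n$. We also do not assume $\|a_i\|=1$, so the precision analysis covers irrational unit normals.

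\subsection{Related Work}

We know of no proof of the theorem other than that of~\cite{BCZ}, from which we take the view of the oracle as point location in a hidden polyhedral diagram. Dickerson, Eppstein and Goodrich~\cite{DEG} approximate a planar Voronoi diagram from queries that return only labels. Goldberg and Marmolejo-Coss\'io~\cite{GM} learn convex partitions in constant dimension by nested binary search over cross-sections. Section~\ref{sec:two} is a planar version of their idea.

The rigidity of a chain of triangles with prescribed edge directions is classical. It appears in Shephard's work on indecomposable polytopes~\cite{She} and in Aurenhammer's construction of a polyhedron from its projection~\cite{Aur}. Manecke and Sanyal~\cite{MS} describe all inscribed polytopes with a given normal fan, and show that in the simplicial case there is at most one up to scaling and translation. The estimate in Section~\ref{sec:center} is ordinary regularized least squares. What we add is that parallel planar sections suffice in every dimension, and that $2n$ further probes certify the estimated center.

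\section{Preliminaries}

Let $u_i=-a_i/\|a_i\|$ and $\beta_i=b_i/\|a_i\|$, and put
\[
 f_i(x)=\ip{u_i}{x}+\beta_i,\qquad f(x)=\max_i f_i(x).
\]
These functions are $1$-Lipschitz. The oracle answers \yes if $f(x)<0$, and otherwise returns an $i$ with $f_i(x)=f(x)\ge0$. \emph{The whole algorithm stops at the first \yes.} Every claim below that something can be computed is understood to allow this outcome.

\medskip\noindent\textbf{Precision.}
Each occurrence of $\poly$ stands for a fixed polynomial in $m$, $n$, $L$ and the binary sizes of the rational data at hand. To \emph{compute} a real quantity means to approximate it within any given $\epsilon>0$, in time polynomial in these parameters and $\log(1/\epsilon)$. The result is always rounded to $O(\log(n/\epsilon))$ binary places. A number is \emph{moderate} if it is zero or its absolute value lies between $2^{-\poly}$ and $2^{\poly}$. All our claims of moderateness are instances of the following standard bound.

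\begin{Lem}\label{lem:gap}
Let $E$ be a fixed rational function with integer coefficients. Suppose that each argument is rational, or equals $f_i(y)$ or $\ip{u_i}{y}$ for some $i$ and some rational $y$. Then the value of $E$, if defined, is moderate.
\end{Lem}

\begin{proof}
It suffices to treat a polynomial $E$. Its arguments $\xi_1,\dots,\xi_k$ have rational squares of polynomial size. So for some positive integer $D\le2^{\poly}$, the number $DE(\xi_1,\dots,\xi_k)$ is an algebraic integer. Its conjugates are among the $2^k=O(1)$ numbers $DE(\pm\xi_1,\dots,\pm\xi_k)$, each of absolute value at most $2^{\poly}$. If it is nonzero, the product of its conjugates is a nonzero integer, which gives the lower bound.
\end{proof}

A feasible system has a rational solution $x^*$ of polynomial size~\cite[Chapter~10]{Sch}, and then $f(x^*)\le-2^{-\poly}$. We can therefore fix $r=2^{-\poly}$ and $R=2^{\poly}$ such that the feasible region, if nonempty, contains a ball of radius $r$ inside $\{x:\|x\|\le R\}$.

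\medskip\noindent\textbf{Search tools.}
Suppose that a function on $N$ ordered points takes at most $k$ values, each on a block of consecutive points. Then $O(k\log N)$ evaluations find all the blocks and their values: locate the end of the first block by binary search, and repeat. We call this \emph{block search}. We also use the central-cut ellipsoid method, in the following form.

\begin{Lem}[{\cite[Theorem 3.2.1]{GLS}}]\label{lem:ell}
Let $K\subseteq\{z\in\R^n:\|z\|\le R\}$ be closed and convex. Suppose that a subroutine, given rational $y$ and $\gamma>0$, either stops the computation or returns a rational $d$ with $\|d\|_\infty=1$ and $\ip{d}{z-y}\le\gamma$ for all $z\in K$. Given rational $V>0$, the ellipsoid method runs in oracle-polynomial time in $n$ and the sizes of $R$ and $V$. Unless stopped, it outputs an ellipsoid of volume at most $V$ that contains $K$.
\end{Lem}

\section{Furthest Oracle}

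This section proves Theorem~\ref{thm:main}. If $m=1$, one of the points $\pm2^{\poly}e_k$ is feasible, where $e_1,\dots,e_n$ is the standard basis. So assume $m\ge2$.

We will work on parallel planes $\Pi(x)=\{x+sp+tq: s,t\in\R\}$. The restriction of $f_i$ to $\Pi(x)$ is described by a point of $\R^3$:
\begin{equation}\label{eq:lift}
 f_i(x+sp+tq)=\ip{P_i(x)}{(s,t,1)},\qquad P_i(x)=\big(\ip{u_i}{p},\ \ip{u_i}{q},\ f_i(x)\big).
\end{equation}
The next lemma puts these points in general position. It is the only place where we use the hypothesis of the theorem.

\begin{Lem}\label{lem:generic}
In polynomial time we can choose rational $p,q$, with $\|p\|\le1$ and with $p,q$ linearly independent if $n\ge2$, such that the following hold.
\begin{enumerate}
\item[(i)] The slopes $\ip{u_i}{p}$ are distinct.
\item[(ii)] No three of the points $\pi_i=(\ip{u_i}{p},\ip{u_i}{q})$ are collinear.
\item[(iii)] If $n\ge3$, then given rational $y$ and $\epsilon>0$, we can find in polynomial time a rational $x$ within $\epsilon$ of $y$ such that no four of the $P_i(x)$ are coplanar. We call such an $x$ \emph{generic}.
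\end{enumerate}
\end{Lem}

\begin{proof}
A nonconstant affine function with moderate coefficients does not vanish at $(\tau,\tau^2,\dots,\tau^n)$ when $0<\tau\le2^{-\poly}$, since its nonzero term of lowest order dominates. Choose $p$, $q$ and $x-y$ of this form, in turn, with decreasing values of $\tau$. Then $p$ and $q$ are independent if $n\ge2$.

For $k=1,2,3$, the $k$th condition asks that a $k\times k$ determinant be nonzero for all distinct $i_0,\dots,i_k$. Its rows consist of the first $k$ coordinates of the vectors $P_{i_j}(x)-P_{i_0}(x)$. This determinant is an affine function, with moderate coefficients, of the $k$th vector being chosen. Expansion along the last column shows that its gradient is a combination of the vectors $u_{i_j}-u_{i_0}$, with cofactors that are nonzero by the preceding condition. These vectors are linearly independent: the normals are distinct, three points of a sphere are never collinear, and four coplanar points of a sphere lie on a circle. So the function is nonconstant, as required.
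\end{proof}

\subsection{Warmup: Lines and Planes}\label{sec:two}

On the line $\ell(y)=\{y+sp:s\in\R\}$, the function $f$ is convex and piecewise linear in $s$. Let $W(y)=\yes$ if this line contains a feasible point. Otherwise let $W(y)$ be the list of the indices of the linear pieces from left to right, that is, by increasing slope.

\begin{Lem}\label{lem:line}
Given rational $y$, we can find in polynomial time a feasible point of $\ell(y)$ if there is one. Otherwise we can find $W(y)$ and compute the breakpoints between its pieces.
\end{Lem}

\begin{proof}
Mark the isolated solutions $s$ of the equations $f_i=f_j$ and $f_i=0$ on the line. These numbers and their differences are moderate. So we can take a grid of $2^{\poly}$ points, of mesh at most $\epsilon$, with at least two points in each of the open intervals into which the marks cut $\R$.

If the oracle answers $i$ at two points, then strictly between them $f_i\ge0$ and, by~(i), $f_i>f_j$ for all $j\ne i$. So it answers $i$ there too. The feasible points also form an interval. Thus block search finds the answers on the whole grid. If the line has a feasible point, so does the grid. Otherwise the pieces correspond to the blocks with at least two points, and the ends of these blocks give the breakpoints within $\epsilon$.
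\end{proof}

\begin{Lem}\label{lem:plane}
Let $n\ge2$. Given rational $x$ and an equally spaced rational grid of $2^{\poly}$ values of $t$, block search determines $t\mapsto W(x+tq)$ on the grid in polynomial time.
\end{Lem}

\begin{proof}
The value \yes is taken on an interval, by convexity. Suppose that two of the lines have the same list. For each $i$ in the list, the convex set $\{f=f_i\ge0\}$ contains the possibly unbounded trapezoid spanned by the two pieces with index $i$. These trapezoids tile the strip between the two lines, so every line in the strip has that list too.

An index $i$ occurs in a list exactly when the line meets the convex set where $f_i>f_j$ for all $j\ne i$. This happens for an interval of values of $t$. Since lists are sorted by slope, only $O(m)$ of them occur. Each evaluation is done by Lemma~\ref{lem:line}.
\end{proof}

This already proves Theorem~\ref{thm:main} for $n\le2$. For $n=1$, use Lemma~\ref{lem:line}. For $n=2$, use Lemma~\ref{lem:plane} with a grid whose lines meet every disc of radius $r$ inside $\{x:\|x\|\le R\}$. From now on, $n\ge3$.

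\subsection{The Normals up to Scaling and Translation}

\noindent\textbf{Walls.}
Call $i$ and $j$ \emph{adjacent} in $\Pi(x)$ if the convex set $\Pi(x)\cap\{f_i=f_j=f\}$ has more than one point, and call this set their \emph{wall}. By~(i), a wall is a segment, ray or line that is not parallel to $p$. By~(ii), any three of the functions $f_i$ agree at exactly one point of $\Pi(x)$. Hence the endpoints of a wall are such triple points, and at all its other points only $f_i$ and $f_j$ attain the maximum.

\begin{Lem}\label{lem:wall}
Given rational $x$, we can list the adjacent pairs of $\Pi(x)$ in polynomial time. For each such pair we can find the sign of $\ip{u_j-u_i}{p}$ and compute the vector
\[
 w_{ij}=\frac{u_j-u_i}{\ip{u_j-u_i}{p}}\in\R^n .
\]
\end{Lem}

\begin{proof}
The $t$-coordinates of the triple points, and their differences, are moderate. Apply Lemma~\ref{lem:plane} with at least two grid values in each of the open intervals into which these coordinates cut $\R$. Then $i$ and $j$ are adjacent exactly when they are consecutive in the lists of two different grid lines. Their order in the lists gives the sign.

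Let $\ell(y)$ be the line halfway between two such lines. It crosses the wall at an interior point, where $f_i-f_l$ is positive and moderate for every $l\ne i,j$. Any line $\ell(y')$ meets the hyperplane $f_i=f_j$ at the parameter
\[
 s(y')=\frac{f_i(y')-f_j(y')}{\ip{u_j-u_i}{p}} .
\]
This is an affine function of $y'$, and its gradient $-w_{ij}$ has moderate entries. So for a small enough $\eta=2^{-\poly}$, the number $s(y+\eta e_k)$ is still a breakpoint between $i$ and $j$ on $\ell(y+\eta e_k)$. Lemma~\ref{lem:line} now computes the $k$th entry of $w_{ij}$, which equals $(s(y)-s(y+\eta e_k))/\eta$.
\end{proof}

\noindent\textbf{Triangles.}
Let $x$ be generic. By~\eqref{eq:lift}, the sets of indices that attain the maximum at points of $\Pi(x)$ correspond to the upper faces of the convex hull of the $P_i(x)$. By~(ii) and~(iii), each such face contains at most three of these points and has all of them as vertices. So the upper faces project to a triangulation $T(x)$ of the polygon $Q=\mathrm{conv}\{\pi_1,\dots,\pi_m\}$, or to a single edge if $m=2$. The edges of $T(x)$ are the adjacent pairs, and any index returned at $x$ is a vertex of $T(x)$.

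The polygon $Q$ does not depend on $x$, and by~(ii) its sides are edges of \emph{every} $T(x)$. This lets us carry one unit of length from plane to plane. Fix a generic $x_0$ near the origin and an edge of $T(x_0)$. Rename its ends $1$ and $2$ so that $\ip{u_2-u_1}{p}>0$, and define
\[
 \lambda=\frac1{\ip{u_2-u_1}{p}},\qquad g_i=\lambda(u_i-u_1).
\]
We do not know $\lambda$, but $1/2\le\lambda\le2^{\poly}$.

\begin{Lem}\label{lem:probe}
Given rational $y$ and $\epsilon>0$, we can find in polynomial time an index $i$ with $f_i(y)\ge-\epsilon$ and a rational vector $h_i$ with $\|h_i-g_i\|\le\epsilon$.
\end{Lem}

\begin{proof}
Query a generic $x$ within $\epsilon$ of $y$. The answer $i$ has $f_i(y)\ge-\epsilon$ and is a vertex of $T(x)$. Apply Lemma~\ref{lem:wall} to $x_0$ and to $x$.

Call an edge $jk$ of $T(x_0)$ or $T(x)$ \emph{solved} once we have computed $g_k-g_j$. The edge $12$ is solved, since $g_2-g_1=w_{12}$. Suppose that $jk$ is solved and that $jl$ and $lk$ are edges. Then $g_l-g_j=\alpha w_{jl}$ and $g_k-g_l=\alpha'w_{lk}$ for scalars satisfying
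\[
 \alpha w_{jl}+\alpha'w_{lk}=g_k-g_j .
\]
Taking inner products with $p$ and $q$ gives two linear equations for $\alpha$ and $\alpha'$. Their determinant $\ip{w_{lk}-w_{jl}}{q}$ is moderate, and nonzero by~(ii). So we can solve $jl$ and $lk$ too.

The triangles of a triangulated polygon are connected through shared edges, and $T(x_0)$ and $T(x)$ share the sides of $Q$. Hence at most $m^2$ such steps solve every edge. Summing along a path from $1$ to $i$ gives $g_i$. Each step involves numbers of magnitude at most $2^{\poly}$ and divides only by a moderate determinant. It therefore magnifies small errors by at most $2^{\poly}$, so polynomially many digits suffice throughout.
\end{proof}

\subsection{Finding the Translation}\label{sec:center}

Put $c=-\lambda u_1$, so that $g_i-c=\lambda u_i$. Since the $u_i$ are unit vectors, $\|g_i-c\|=\|c\|$. This is a linear equation for $c$:
\begin{equation}\label{eq:sphere}
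 \ip{g_i}{c}=\tfrac12\|g_i\|^2 .
\end{equation}
The $g_i$ seen so far may leave some directions undetermined, so we probe far away in those directions. Either a new index appears, or $c$ has almost no component there. Regularized least squares does this without any case distinction.

\begin{Lem}\label{lem:center}
We can compute $c$.
\end{Lem}

\begin{proof}
Fix a rational $\delta\in(0,1)$. Keep a set $S$ of indices, initially empty, with a vector $h_i$ within $\delta^3$ of $g_i$ for each $i\in S$. In each round, form
\[
 M=\Big(\delta^2I+\sum_{i\in S}h_ih_i^T\Big)^{-1},\qquad y_k=\delta Me_k\quad(1\le k\le n).
\]
Apply Lemma~\ref{lem:probe} with $\epsilon=\delta^3$ to the $2n$ points $\pm y_k$, and add any new indices to $S$. One of the first $m+1$ rounds finds no new index. At that point, output
\[
 \hat c=M\sum_{i\in S}\tfrac12\|h_i\|^2h_i .
\]

Writing $c=MM^{-1}c$, we get
\[
 \hat c-c=M\sum_{i\in S}\Big(\tfrac12\|h_i\|^2-\ip{h_i}{c}\Big)h_i\;-\;\delta^2Mc .
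\]
Each bracket is $O(\lambda\delta^3)$ by~\eqref{eq:sphere}. Since $\|h_i\|=O(\lambda)$ and $\|M\|\le\delta^{-2}$, the first term has norm $O(m\lambda^2\delta)$.

The $k$th coordinate of $\delta^2Mc$ is $\delta\ip{c}{y_k}$. For $y=\pm y_k$ we have
\[
 \delta^2\|y\|^2+\sum_{i\in S}\ip{h_i}{y}^2=y^TM^{-1}y=\delta^2M_{kk}\le1 ,
\]
so $\ip{g_i}{y}\le\ip{h_i}{y}+\delta^3\|y\|\le2$ for all $i\in S$. The index $i$ found at $y$ lies in $S$ and has $f_i(y)\ge-1$. Therefore
\[
 \ip{c}{y}=\ip{g_i}{y}-\lambda\ip{u_i}{y}\le2+\lambda(1+\beta_i).
\]
This holds for both signs of $y$, so it bounds $|\ip{c}{y_k}|$. Altogether $\|\hat c-c\|\le C\delta$, where $C=2^{\poly(m,n,L)}$ does not depend on $\delta$. Take $\delta$ to be the desired accuracy divided by $C$.
\end{proof}

\subsection{Putting Things Together}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n\ge3$]
Apply Lemma~\ref{lem:ell} to $K=\{z:f(z)\le0,\ \|z\|\le R\}$, with $V=(r/n)^n$. Given $y$ and $\gamma$, the subroutine obtains $i$ and $h_i$ from Lemma~\ref{lem:probe} and $\hat c$ from Lemma~\ref{lem:center}, both with accuracy $\epsilon\le1/8$. The vector $d=h_i-\hat c$ is within $2\epsilon$ of $\lambda u_i$. So $\|d\|\ge1/4$, and for all $z\in K$,
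\[
 \ip{d}{z-y}\le\lambda\big(f_i(z)-f_i(y)\big)+2\epsilon\|z-y\|\le\epsilon\big(\lambda+2R+2\|y\|\big).
\]
Thus $d/\|d\|_\infty$ is a valid output for a suitable $\epsilon=2^{-\poly}$. The subroutines are nested to constant depth, so the total time is polynomial.

If the oracle ever answers \yes, we have a feasible point. Otherwise $K$ has volume at most $V$. It then contains no ball of radius $r$, and we correctly report that the LP is infeasible.
\end{proof}

\section{Lower Bound for Degenerate Inputs}

For the worst-case oracle, \cite{BCZ} hides the feasible region at one of the many vertices of a polytope. We use the same idea, and add variables that give all rows the same length without revealing the vertex.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix an integer $d\ge1$ and let $k$ be large. For $y=(s_1,t_1,\dots,s_d,t_d)$, let $\phi_i(y)$ run over the $d(k+1)$ functions
\[
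 (2j+1)s_l-j(j+1)-t_l\qquad(1\le l\le d,\ \ 0\le j\le k),
\]
and let $\phi=\max_i\phi_i$. For $v\in\{1,\dots,k\}^d$ put $\psi_v(y)=\sum_l(t_l-2v_ls_l+v_l^2)-\frac12$. Taking $j=v_l$ and $j=v_l-1$ shows that $t_l-2v_ls_l+v_l^2\ge|s_l-v_l|-\phi(y)$. Hence
\[
 d\,\phi(y)+\psi_v(y)\ge\|s-v\|_1-\tfrac12 ,
\]
with equality when $(s_l,t_l)=(v_l,v_l^2)$ for all $l$. So the $k^d$ sets $\{d\,\phi+\psi_v<0\}$ are nonempty and pairwise disjoint.

Let $G_i$ and $C_v$ be the gradients of $d\,\phi_i$ and $\psi_v$, and let $N=1+\max_{i,v,l}|G_{il}-C_{vl}|$. Instance $v$ has further variables $z\in\R^{2d}$ and $z'\in\R^4$. For every $i$ and every choice of signs, it has the constraint
\begin{equation}\label{eq:hard}
 d\,\phi_i(y)+\psi_v(y)+\sum_{l=1}^{2d}\pm(N+G_{il}-C_{vl})\,z_l+\sum_{l=1}^4\pm D_{il}\,z'_l<0 ,
\end{equation}
where the $D_{il}$ are chosen as follows. The identity
\[
 (G+C)^2+(N+G-C)^2=G^2+(N+G)^2+2C^2-2NC
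\]
shows that the squared length of a row is a term depending only on $i$ plus a term depending only on $v$. By Lagrange's four-square theorem, we can choose integers $D_{il}\ge0$, of magnitude $O(k)$, that make the first term the same for all $i$.

All rows of an instance now have equal length, so a furthest constraint is one with the largest left side. To get one, take the signs of the coordinates of $z$ and $z'$, and an $i$ maximizing
\[
 d\,\phi_i(y)+\sum_lG_{il}|z_l|+\sum_lD_{il}|z'_l| .
\]
This rule does not depend on $v$. Moreover, the largest left side in~\eqref{eq:hard} is at least $d\,\phi(y)+\psi_v(y)$, with equality when $z=0$ and $z'=0$. So the feasible regions are still nonempty and pairwise disjoint.

An adversary answering by this rule excludes at most one instance per query. No output is correct while two instances remain, so $k^d-1$ queries are needed. There are $m=2^{2d+4}d(k+1)$ constraints. Add unused variables until $n=m$. For fixed $d$ we then have $m,n=O(k)$ and $L=O(k^2\log k)$. Since $d$ is arbitrary, no polynomial in $m$, $n$ and $L$ bounds the number of queries.
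\end{proof}

\section{Concluding Remarks}

On non-degenerate inputs, the furthest oracle can simulate an ordinary separation oracle until a feasible point turns up. Non-degeneracy makes the planar sections rigid, and measuring violations by Euclidean distance puts the normals on a sphere, which fixes the translation. We have not tried to optimize the running time. It would be interesting to know the true query complexity, both under the hypothesis of Theorem~\ref{thm:main} and for arbitrary inputs.

\end{document}
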